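\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\operatorname{Gr}_{2,4}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\minE}{\mathcal{E}}
\newcommand{\qi}{\mathbf{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Energy asymptotics on the Grassmannian]{An elementary proof of the energy asymptotics\\ on the Grassmannian $\operatorname{Gr}_{2,4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the main results of Etayo and L\'opez-G\'omez on the Riesz and logarithmic energies on the Grassmannian of planes in $\mathbb{R}^4$. These results identify the uniform measure as the only equilibrium measure, and they estimate the minimal discrete energy to second order in the logarithmic case and for $0<s\leq 4$. We solve the equilibrium problem and obtain all the lower bounds by truncating one power series. All the upper bounds, including the one for $s=4$, come from one partition, built by removing balls greedily.
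\end{abstract}

\maketitle

\section{Introduction}

Minimizing a repulsive energy is a standard way of spreading points over a compact space. The leading term of the minimal energy describes how the points are distributed at large scale, and the next term measures how much is gained by keeping neighbors apart. Etayo and L\'opez-G\'omez \cite{EL} estimated both terms for the Riesz and logarithmic energies on the Grassmannian $\Gr$. In this paper, we prove their theorems with elementary tools.

\subsection{The Grassmann manifold}

Let $\Gr$ be the set of $2$-dimensional linear subspaces of $\R^4$, and let $\sigma$ be its \emph{uniform measure}, that is, its unique rotation-invariant probability measure. Write $\Pi_P$ for the orthogonal projection onto $P\in\Gr$. The principal angles $\theta_1,\theta_2$ between two planes $P$ and $Q$ are the angles whose cosines are the singular values of $\Pi_Q$ restricted to $P$. The \emph{chordal distance} $d$ is given by
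\[
 d(P,Q)^2=\sin^2\theta_1+\sin^2\theta_2=2-\tr(\Pi_P\Pi_Q).
\]
Following \cite{CHS}, we embed $\Gr$ in the space of real $4\times4$ matrices, with the inner product $\langle A,B\rangle=\tr(A^{\mathsf T}B)$, by means of $\varphi(P)=\Pi_P-\frac12\mathrm{Id}$. Then
\begin{equation}\label{eq:t}
 t(P,Q)\coloneqq\langle\varphi(P),\varphi(Q)\rangle=\tr(\Pi_P\Pi_Q)-1=1-d(P,Q)^2.
\end{equation}
Thus each $\varphi(P)$ is a unit vector, $|t|\leq1$, and $d(P,Q)=\|\varphi(P)-\varphi(Q)\|/\sqrt2$ is a metric bounded by $\sqrt2$. The only other geometric fact we need is the distribution of $t$. It comes from the classical description of a plane by two points of $\mathbb S^2$ (see \cite{CHS}), and we include the proof.

\begin{lemma}\label{lem:law}
Fix $P\in\Gr$ and let $Q$ have law $\sigma$. Then $t(P,Q)$ is distributed as the product of two independent uniform variables on $[-1,1]$.
\end{lemma}

\begin{proof}
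Identify $\R^4$ with the quaternions. By invariance we may take $P=\operatorname{span}\{1,\qi\}$, so that $2\varphi(P)$ is the map $z\mapsto \qi z\bar{\qi}$. The rotations of $\R^4$ are the maps $g(z)=pz\bar q$ with $|p|=|q|=1$. If $p$ and $q$ are independent and uniform, then $Q=gP$ has law $\sigma$, and $2\varphi(Q)=2g\varphi(P)g^{-1}$ is the map $z\mapsto uz\bar v$. Here $u=p\qi\bar p$ and $v=q\qi\bar q$ are independent and uniform on the sphere $\mathbb S^2$ of imaginary unit quaternions. A map $z\mapsto\alpha z\beta$ has trace $4\operatorname{Re}(\alpha)\operatorname{Re}(\beta)$, so
\[
 t(P,Q)=\operatorname{Re}(\qi u)\operatorname{Re}(\bar v\,\bar{\qi})=u_1v_1,
\]
where $u_1,v_1$ are the $\qi$-coordinates of $u,v$. By Archimedes' theorem, a coordinate of a uniform point of $\mathbb S^2$ is uniform on $[-1,1]$.
\end{proof}

We record three consequences, valid for every $P\in\Gr$. First, for $n\geq0$ we have $\int|t(P,Q)|^n\dd\sigma(Q)=(n+1)^{-2}$ and
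\begin{equation}\label{eq:moments}
 m_n\coloneqq\int t(P,Q)^n\dd\sigma(Q)=
 \begin{cases}(n+1)^{-2}& n\text{ even},\\ 0& n\text{ odd}.\end{cases}
\end{equation}
Second, $t(P,\cdot)$ has density $-\frac12\log|t|$ on $[-1,1]$, and so $d(P,\cdot)$ has density
\begin{equation}\label{eq:density}
 w(r)=-r\log|1-r^2|,\qquad 0<r<\sqrt2.
\end{equation}
We set $w=0$ outside this interval. Third, the measure $V(r)=\int_0^rw$ of the closed ball $B(P,r)$ satisfies
\begin{equation}\label{eq:volume}
 V\bigl((4/k)^{1/4}\bigr)\geq 1/k,\qquad k=1,2,\dotsc
\end{equation}
For $k\geq4$ this follows from $w(r)\geq r^3$ on $(0,1)$. For $k\leq 3$ it follows from $V(1)=1/2$ and $V(\sqrt2)=1$.

\subsection{Riesz and logarithmic energies}

The Riesz kernels are $K_s=d^{-s}$, for $s>0$. The logarithmic kernel is $K_{\log}=-\log d$, and we treat it as the case $s=\log$. The energies of a configuration $\omega_N=\{P_1,\dotsc,P_N\}$ and of a Borel probability measure $\mu$ on $\Gr$ are
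\[
 E_s(\omega_N)=\sum_{i\neq j}K_s(P_i,P_j),\qquad I_s[\mu]=\iint K_s(P,Q)\dd\mu(P)\dd\mu(Q).
\]
We write $\minE_s(N)=\min E_s(\omega_N)$ for the minimal discrete energy and $W_s=\inf I_s[\mu]$ for the Wiener constant.

The order of the second term of the minimal energy is classical for spheres; see \cite{Wagner,Brauchart} and the monograph \cite{BHS}. It was found for projective spaces in \cite{ADGMS} and for $\Gr$ in \cite{EL}. Recently, Beltr\'an, Giannitsi, Hardin, and Matzke \cite{BGHM} determined it for all compact homogeneous submanifolds of Euclidean space, for exponents between $-2$ and the dimension. Their work covers $\Gr$ for $0<s<4$ and $s=\log$, but not for $s=4$.

\subsection{Notation}

We write $f\lesssim g$ if $f\leq Cg$, and $f=O(g)$ if $|f|\lesssim g$, where $C$ depends at most on $s$. When $s=\log$ appears in an exponent, it is read as $0$. The rising factorial is $(x)_n=x(x+1)\dotsm(x+n-1)$. Throughout, $N\geq2$ and $\nu(\omega_N)=\frac1N\sum_{i}\delta_{P_i}$.

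\section{Main results}

The four statements below are Theorems 2.1--2.4 of \cite{EL}. The first one solves the continuous problem.

\begin{theorem}\label{thm:continuous}
Let $0<s<4$ or $s=\log$. Then $\sigma$ is the only probability measure that minimizes $I_s$, and the minimum is
\[
 W_s={}_3F_2\Bigl(\frac12,\frac s4+\frac12,\frac s4;\frac32,\frac32;1\Bigr)\quad(0<s<4),
 \qquad W_{\log}=1-\frac{\pi^2}{16}-\frac{\log2}{2}.
\]
Furthermore, $\nu(\omega_N)\to\sigma$ in the weak$^*$ topology whenever $E_s(\omega_N)/N^2\to W_s$, and in particular whenever each $\omega_N$ minimizes $E_s$.
\end{theorem}

The other three concern the discrete problem.

\begin{theorem}\label{thm:riesz}
Let $0<s<4$. There are constants $C_s\geq c_s>0$ such that, for all $N\geq2$,
\[
 -C_sN^{1+s/4}\leq\minE_s(N)-W_sN^2\leq-c_sN^{1+s/4}.
\]
\end{theorem}

\begin{theorem}\label{thm:log}
In the logarithmic case,
\[
 \minE_{\log}(N)=W_{\log}N^2-\tfrac14N\log N+O(N).
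\]
\end{theorem}

\begin{theorem}\label{thm:critical}
At the critical exponent $s=4$,
\[
 \minE_4(N)=\tfrac14N^2\log N+O(N^2).
\]
\end{theorem}

Both \cite{EL} and \cite{BGHM} identify the equilibrium measure through the theory of singular, conditionally strictly positive definite kernels \cite[Chapter 4]{BHS}. They then prove the lower bounds by a separate linear programming argument. In \cite{EL}, that argument uses bivariate Jacobi polynomials, a regularized kernel, and the behavior of a hypergeometric function near its singularity. We also bound the kernel from below, but our minorant is just its Taylor polynomial at $t=0$. The energy of this polynomial is read off from \eqref{eq:moments}, and the resulting inequality gives Theorem~\ref{thm:continuous} and the three lower bounds together.

The closest precedent for this step is due to Bilyk and Brauchart \cite{BB}. They combine power series with the inequalities of Welch \cite{Welch} and Sidel'nikov \cite{Sidelnikov} to estimate sums of positive powers of distances on the sphere. Their argument keeps the tail of the series, whereas for our singular kernels we keep the head.

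For $0<s<4$ and $s=\log$, the upper bounds in \cite{EL,BGHM} use jittered sampling on the partitions of Gigante and Leopardi \cite{GL}, whose construction relies on the dyadic cubes of David and Christ. For $s=4$, the proof in \cite{EL} goes through the asymptotic analysis of a determinantal point process. We keep jittered sampling, but we do not ask all the cells to be equally small. It is enough that the $k$th cell has diameter $O(k^{-1/4})$, and a greedy choice achieves this in a few lines. This type of decomposition was used by Chevallier \cite{Chevallier} in the quantization of measures. Our cells are cut out by balls, which lets the same partition handle $s=4$. Removing balls successively and bounding the chance that two close points are separated is a familiar device in the theory of metric embeddings; see, for example, \cite{Bartal}.

The expected energies of the determinantal process, which \cite{EL} also uses to obtain particular constants in the upper bounds, are results about that process. They are not needed for Theorems~\ref{thm:continuous}--\ref{thm:critical}, and we do not recompute them.

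\subsection{Structure of the paper}

Section~\ref{sec:minimizers} contains the truncation inequality and the proof of Theorem~\ref{thm:continuous}. The lower bounds in Theorems~\ref{thm:riesz}--\ref{thm:critical} are deduced from that inequality in Section~\ref{sec:lower}. Section~\ref{sec:upper} constructs the partition and proves the upper bounds.

\section{Minimizers of the continuous energies}\label{sec:minimizers}

For a probability measure $\mu$ on $\Gr$ and $n\geq0$, let
\[
 \Delta_n(\mu)=\Bigl\|\int\varphi(P)^{\otimes n}\dd(\mu-\sigma)(P)\Bigr\|^2\geq0.
\]
The identity in the next lemma is the usual proof of the Welch--Sidel'nikov inequalities.

\begin{lemma}\label{lem:welch}
We have $\iint t^n\dd\mu\dd\mu=m_n+\Delta_n(\mu)$. If probability measures $\mu_j$ satisfy $\Delta_n(\mu_j)\to0$ for each $n\geq1$, then $\mu_j\to\sigma$ in the weak$^*$ topology. In particular, $\Delta_n(\mu)=0$ for all $n\geq1$ only if $\mu=\sigma$.
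\end{lemma}

\begin{proof}
Since $t(P,Q)^n=\langle\varphi(P)^{\otimes n},\varphi(Q)^{\otimes n}\rangle$ and \eqref{eq:moments} holds for every $P$, expanding the square gives $\Delta_n(\mu)=\iint t^n\dd\mu\dd\mu-2m_n+m_n$. The coordinates of $\varphi^{\otimes n}$ are the monomials of degree $n$ in the entries of $\varphi$. Hence the hypothesis on $\mu_j$ gives $\int h\dd\mu_j\to\int h\dd\sigma$ for every polynomial $h$ in these entries. Such polynomials are dense in $C(\Gr)$ by the Stone--Weierstrass theorem.
\end{proof}

By \eqref{eq:t}, we have $K_s=f_s(t)$, where $f_s(t)=(1-t)^{-s/2}$ for $s>0$ and $f_{\log}(t)=-\frac12\log(1-t)$. For $|t|<1$, write $f_s(t)=\sum_{n\geq0}a_nt^n$. Explicitly,
\[
 a_n=\frac{(s/2)_n}{n!}\quad(s>0),\qquad\qquad a_0=0,\quad a_n=\frac1{2n}\ \text{ for }n\geq1\quad(s=\log).
\]
In all cases $a_n>0$ for $n\geq1$ and, by Stirling's formula,
\begin{equation}\label{eq:coefficients}
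 0\leq a_n\lesssim(n+1)^{s/2-1},\qquad n\geq0.
\end{equation}

\begin{proposition}\label{prop:truncation}
Let $s>0$ or $s=\log$, and let $L\geq2$ be even. For every probability measure $\mu$ and every configuration $\omega_N$,
\begin{align}
 I_s[\mu]&\geq\sum_{n<L}a_n\bigl(m_n+\Delta_n(\mu)\bigr),\label{eq:continuous}\\
 E_s(\omega_N)&\geq N^2\sum_{n<L}a_n\bigl(m_n+\Delta_n(\nu(\omega_N))\bigr)-N\sum_{n<L}a_n.\label{eq:discrete}
\end{align}
\end{proposition}

\begin{proof}
Let $T(t)=\sum_{n<L}a_nt^n$. For $-1\leq t<1$, Taylor's theorem gives $f_s(t)-T(t)=f_s^{(L)}(\xi)\,t^L/L!$ with $\xi$ between $0$ and $t$. This is nonnegative, because $f_s^{(L)}>0$ on $(-\infty,1)$ and $L$ is even. Since $f_s(1)=\infty$, we have $K_s\geq T(t)$ everywhere. Therefore, with $\nu=\nu(\omega_N)$,
\[
 I_s[\mu]\geq\iint T(t)\dd\mu\dd\mu,\qquad E_s(\omega_N)\geq N^2\iint T(t)\dd\nu\dd\nu-NT(1),
\]
and Lemma~\ref{lem:welch} evaluates both integrals.
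\end{proof}

\subsection{Proof of Theorem~\ref{thm:continuous}}

By \eqref{eq:coefficients}, the series $\sum a_n\iint|t|^n\dd\sigma\dd\sigma=\sum a_n(n+1)^{-2}$ converges for $0<s<4$ and for $s=\log$. As $|t|<1$ almost everywhere, we may integrate term by term to obtain
\begin{equation}\label{eq:series}
 I_s[\sigma]=\sum_{n\geq0}a_nm_n=\sum_{j\geq0}\frac{a_{2j}}{(2j+1)^2}<\infty.
\end{equation}
Letting $L\to\infty$ in \eqref{eq:continuous} now gives
\[
 I_s[\mu]\geq I_s[\sigma]+\sum_{n\geq1}a_n\Delta_n(\mu).
\]
By Lemma~\ref{lem:welch}, the last sum is positive unless $\mu=\sigma$. So $\sigma$ is the unique minimizer, and $W_s$ is given by \eqref{eq:series}.

For $0<s<4$, the identities $(x)_{2j}=4^j(\frac x2)_j(\frac{x+1}2)_j$ and $2j+1=(\frac32)_j/(\frac12)_j$ turn \eqref{eq:series} into
\[
 W_s=\sum_{j\geq0}\frac{(\frac12)_j\,(\frac s4+\frac12)_j\,(\frac s4)_j}{(\frac32)_j\,(\frac32)_j\,j!},
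\]
which is the series defining the stated ${}_3F_2$. For $s=\log$, partial fractions give
\[
 2W_{\log}=\sum_{j\geq1}\Bigl(\frac1{2j}-\frac1{2j+1}-\frac1{(2j+1)^2}\Bigr)=(1-\log2)-\Bigl(\frac{\pi^2}8-1\Bigr).
\]

Finally, suppose that $\limsup E_s(\omega_N)/N^2\leq W_s$. Minimizers satisfy this, since $N$ independent uniform points have mean energy $N(N-1)W_s$. Fix $n\geq1$. For every even $L>n$, dividing \eqref{eq:discrete} by $N^2$ yields
\[
 a_n\limsup_{N\to\infty}\Delta_n(\nu(\omega_N))\leq W_s-\sum_{j<L}a_jm_j.
\]
The right-hand side tends to $0$ as $L\to\infty$. Hence $\nu(\omega_N)\to\sigma$ by Lemma~\ref{lem:welch}.\qed

\section{Lower bounds for the discrete energies}\label{sec:lower}

Let $L$ be the even integer with $\sqrt N\leq L<\sqrt N+2$. Discarding the terms $\Delta_n$ in \eqref{eq:discrete}, we get
\begin{equation}\label{eq:lower}
 \minE_s(N)\geq N^2\sum_{n<L}a_nm_n-N\sum_{n<L}a_n.
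\end{equation}

\subsection{Proof of the lower bounds in Theorems~\ref{thm:riesz} and~\ref{thm:log}}

By \eqref{eq:moments}, \eqref{eq:coefficients}, and \eqref{eq:series}, the first term on the right of \eqref{eq:lower} falls short of $W_sN^2$ by
\[
 N^2\sum_{n\geq L}a_nm_n\lesssim N^2L^{s/2-2}\leq N^{1+s/4},
\]
which is $O(N)$ when $s=\log$. For $0<s<4$, the second term satisfies $N\sum_{n<L}a_n\lesssim NL^{s/2}\lesssim N^{1+s/4}$. For $s=\log$, it equals $\frac N2\sum_{n=1}^{L-1}\frac1n=\frac14N\log N+O(N)$.\qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:critical}}

For $s=4$ we have $a_n=n+1$, so \eqref{eq:lower} reads
\[
 \minE_4(N)\geq N^2\Bigl(1+\frac13+\dotsb+\frac1{L-1}\Bigr)-N\,\frac{L(L+1)}2.
\]
The sum in parentheses is at least $\frac12\log L\geq\frac14\log N$, and $L(L+1)\lesssim N$.\qed

\section{Upper bounds using a greedy partition}\label{sec:upper}

\begin{lemma}\label{lem:partition}
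For every $N$ there are balls $B_k=B(Z_k,r_k)$, $1\leq k\leq N$, with $r_k\leq(4/k)^{1/4}$, such that each of the disjoint sets
\[
 D_k=B_k\setminus(B_{k+1}\cup\dotsb\cup B_N)
\]
has measure $1/N$.
\end{lemma}

\begin{proof}
We choose the balls in the order $k=N,N-1,\dotsc,1$. At step $k$, the complement $A$ of the balls already chosen has measure $k/N$. With $R=(4/k)^{1/4}$, Fubini's theorem and \eqref{eq:volume} give
\[
 \int\sigma\bigl(A\cap B(Z,R)\bigr)\dd\sigma(Z)=\sigma(A)V(R)\geq\frac1N.
\]
So there is a center $Z_k$ with $\sigma(A\cap B(Z_k,R))\geq1/N$. Since $d(Z_k,\cdot)$ has a density, the function $r\mapsto\sigma(A\cap B(Z_k,r))$ is continuous and vanishes at $0$. It therefore equals $1/N$ at some $r_k\leq R$.
\end{proof}

The cells $D_k$ cover $\Gr$ up to a null set. Choose one point in each cell, independently and according to the normalized restriction of $\sigma$. The minimal energy is at most the mean energy of these points, so
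\begin{equation}\label{eq:jittered}
 \minE_s(N)\leq N^2\sum_{j\neq k}\iint_{D_j\times D_k}K_s\dd\sigma\dd\sigma.
\end{equation}

\subsection{Proof of the upper bounds in Theorems~\ref{thm:riesz} and~\ref{thm:log}}

In these cases $K_s$ is integrable, and the right-hand side of \eqref{eq:jittered} equals
\[
 W_sN^2-\sum_{k=1}^NN^2\iint_{D_k\times D_k}K_s\dd\sigma\dd\sigma.
\]
The $k$th summand is the average of $K_s$ over $D_k\times D_k$, where $d\leq2r_k\leq(64/k)^{1/4}$. For $0<s<4$, it follows that
\[
 \minE_s(N)-W_sN^2\leq-\sum_{k=1}^N\Bigl(\frac k{64}\Bigr)^{s/4}\leq-\frac{64^{-s/4}}{1+s/4}\,N^{1+s/4}.
\]
For $s=\log$, using $\log N!\geq N\log N-N$, we get
\[
 \minE_{\log}(N)-W_{\log}N^2\leq-\frac14\sum_{k=1}^N\log\frac k{64}\leq-\frac14N\log N+\frac{1+\log64}4\,N.
\]
This completes the proof of both theorems.\qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:critical}}

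Two close points can lie in different cells only if they are near the boundary of one of the balls. To make this precise, let
\[
 S_r=\bigl\{P\in\Gr:\ |d(P,Z_k)-r_k|\leq r\text{ for some }k\bigr\}.
\]
If $P\in D_j$ and $Q\in D_k$ with $j\neq k$, then $B_{\max(j,k)}$ contains exactly one of $P$ and $Q$. By the triangle inequality, $P\in S_{d(P,Q)}$. Integrating first in $Q$ by means of \eqref{eq:density}, we deduce from \eqref{eq:jittered} that
\begin{equation}\label{eq:critical}
 \frac{\minE_4(N)}{N^2}\leq\int_0^{\sqrt2}\sigma(S_r)\,\frac{w(r)}{r^4}\dd r.
\end{equation}

We have $w(r)=r^3+O(r^5)$ near $0$, and the only singularity of $w$ is the logarithmic one at $r=1$. Hence $r^{-4}w(r)-r^{-1}$ is integrable on $(0,\sqrt2)$, and $\int_0^Rw^2\lesssim R^7$ for all $R>0$. By the first of these facts and $\sigma(S_r)\leq1$, the range $r\geq N^{-1/4}$ contributes at most $\frac14\log N+O(1)$ to \eqref{eq:critical}.

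If $r<N^{-1/4}$, then $r_k+r\leq3k^{-1/4}$ for every $k\leq N$. The second fact and the Cauchy--Schwarz inequality give
\[
 \sigma(S_r)\leq\sum_{k=1}^N\int_{r_k-r}^{r_k+r}w
 \leq\sum_{k=1}^N\Bigl(2r\int_0^{3k^{-1/4}}w^2\Bigr)^{1/2}
 \lesssim r^{1/2}\sum_{k=1}^Nk^{-7/8}\lesssim r^{1/2}N^{1/8}.
\]
In this range $r<2^{-1/4}<1$, so $w(r)\lesssim r^3$. Its contribution to \eqref{eq:critical} is therefore at most a constant times
\[
 N^{1/8}\int_0^{N^{-1/4}}r^{-1/2}\dd r=2.
\]
Adding the two ranges, we obtain $\minE_4(N)\leq\frac14N^2\log N+O(N^2)$.\qed

\begin{thebibliography}{99}

\bibitem{ADGMS}
A.~Anderson, M.~Dostert, P.~J. Grabner, R.~W. Matzke, and T.~A. Stepaniuk, \emph{Riesz and Green energy on projective spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 1039--1076.

\bibitem{Bartal}
Y.~Bartal, \emph{Probabilistic approximation of metric spaces and its algorithmic applications}, Proceedings of the 37th Annual Symposium on Foundations of Computer Science, IEEE, 1996, pp.~184--193.

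\bibitem{BGHM}
C.~Beltr\'an, C.~Giannitsi, D.~P. Hardin, and R.~W. Matzke, \emph{Asymptotics for Riesz and logarithmic energy on compact submanifolds}, arXiv:2612.00172 (2026).

\bibitem{BB}
D.~Bilyk and J.~S. Brauchart, \emph{On the lower bounds for the spherical cap discrepancy}, arXiv:2502.15984 (2025).

\bibitem{BHS}
S.~V. Borodachov, D.~P. Hardin, and E.~B. Saff, \emph{Discrete energy on rectifiable sets}, Springer Monographs in Mathematics, Springer, New York, 2019.

\bibitem{Brauchart}
J.~S. Brauchart, \emph{About the second term of the asymptotics for optimal Riesz energy on the sphere in the potential-theoretical case}, Integral Transforms Spec. Funct. \textbf{17} (2006), 321--328.

\bibitem{Chevallier}
J.~Chevallier, \emph{Uniform decomposition of probability measures: quantization, classification, rate of convergence}, arXiv:1801.02871 (2018).

\bibitem{CHS}
J.~H. Conway, R.~H. Hardin, and N.~J.~A. Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. \textbf{5} (1996), 139--159.

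\bibitem{EL}
U.~Etayo and P.~R. L\'opez-G\'omez, \emph{Minimal Riesz and logarithmic energies on the Grassmannian $\operatorname{Gr}_{2,4}$}, arXiv:2501.00424 (2025).

\bibitem{GL}
G.~Gigante and P.~Leopardi, \emph{Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces}, Discrete Comput. Geom. \textbf{57} (2017), 419--430.

\bibitem{Sidelnikov}
V.~M. Sidel'nikov, \emph{New bounds for densest packing of spheres in $n$-dimensional Euclidean space}, Math. USSR-Sb. \textbf{24} (1974), 147--157.

\bibitem{Wagner}
G.~Wagner, \emph{On means of distances on the surface of a sphere (lower bounds)}, Pacific J. Math. \textbf{144} (1990), 389--398.

\bibitem{Welch}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
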